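\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Prob}{Prob}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Thue--Mahler equations and unit equations with many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Using the pigeonhole principle and Bourgain's estimate for multilinear exponential sums, we construct cubic Thue--Mahler equations, and unit equations over imaginary quadratic fields, which involve $s$ primes and have at least $\exp(s^{\beta})$ solutions for some $\beta>3/5$. This exceeds the exponent $2-\sqrt{2}$ of Konyagin and Soundararajan, but remains below the exponent $2/3$ predicted by Erd\H{o}s, Stewart and Tijdeman. In every degree $n\geq 3$ we also construct irreducible Thue--Mahler equations with at least $\exp(s^{2/(n+1)-\epsilon})$ solutions. The previous exponent, due to Moree and Stewart, was $1/n$, and the expected one is $2/n$.
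\end{abstract}


\section{Introduction}

Let $F\in\Z[X,Y]$ be a binary form of degree $n\geq 3$ with non-zero discriminant, and let $S$ be a finite set of prime numbers. We denote by $N(F,S)$ the number of pairs of coprime integers $(x,y)$ which satisfy the Thue--Mahler equation
\begin{equation}
\label{eq:TM}
F(x,y)=\pm\prod_{p\in S}p^{z_p}
\end{equation}
for some integers $z_p\geq 0$. This number is finite by Mahler's theorem, and Evertse \cite{Evertse} showed that
$$
N(F,S)\leq 2\cdot 7^{n^3(2|S|+3)}.
$$
A survey of the subject can be found in \cite{EGS}.

The true size of $N(F,S)$ in terms of $|S|$ is an open problem. To measure it, we let $\theta_n$ be the supremum of the numbers $\beta$ with the following property: for every large enough integer $s$, there are a form $F$ as above and a set $S$ such that
$$
|S|\leq s \qquad\text{and}\qquad N(F,S)\geq \exp(s^{\beta}).
$$
We define $\theta_n^{\irr}$ in the same way, with $F$ required to be irreducible over $\Q$. Evertse's bound gives $\theta_n^{\irr}\leq\theta_n\leq 1$. To our knowledge, the best lower bounds in the literature are:
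\begin{enumerate}
\item[(L1)] $\theta_n\geq 1/(n-1)$, by Erd\H{o}s, Stewart and Tijdeman \cite{EST};
\item[(L2)] $\theta_n^{\irr}\geq 1/n$, by Moree and Stewart \cite{MS};
\item[(L3)] $\theta_3\geq 2-\sqrt{2}=0.5857\ldots$, by Konyagin and Soundararajan \cite{KS}.
\end{enumerate}
In (L1) and (L2) all the solutions have $y=1$; the denominator $n-1$ in (L1) comes from multiplying a form of degree $n-1$ by $Y$. These two constructions were extended to more variables in \cite{EMST}. In (L3) the form is $XY(X+Y)$, so that \eqref{eq:TM} is the rational $S$-unit equation.

One expects that $\theta_n=2/n$, for the following heuristic reason. If $S$ consists of the first $s$ primes and $\log B$ is about $s^\beta$, then a proportion of roughly $B^{-n\beta}$ of the integers up to $B^n$ are $S$-units, and there are roughly $B^2$ pairs $(x,y)$ of size $B$. For the rational $S$-unit equation, the exponent $2/3$ is conjectured in \cite{EST}.

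\subsection*{Cubic forms and unit equations}

We first improve on (L3).

\begin{theorem}
\label{thm:intro1}
There is an absolute constant $\beta_0>3/5$ such that the following holds for every large enough integer $s$.
\begin{enumerate}
\item[(1)] There are an integer $D>0$ and a set $S$ of at most $s$ primes such that
$$
N\big(Y(X^2+DY^2),S\big)\geq \exp(s^{\beta_0}).
$$
In particular $\theta_3>3/5$.
\item[(2)] There are an imaginary quadratic field $K$ and a set $\Sigma$ of at most $s$ places of $K$, containing the infinite place, such that the equation $u+v=1$ has at least $\exp(s^{\beta_0})$ solutions in $\Sigma$-units $u,v\in K$.
\end{enumerate}
\end{theorem}

As in \cite{EST} and \cite{KS}, we count the solutions of a whole family of equations, and then select a member of the family which receives at least its share. Konyagin and Soundararajan find many triples of smooth numbers $A$, $A'$, $y$ with $A\equiv A'\pmod{y}$, and select a popular value of $(A-A')/y$. We use instead the quadratic twists of the projective line minus three points. Given smooth numbers $A$ and $y$, a square root $x$ of $A$ modulo $y^2$ gives a point on the twist with parameter $D=(A-x^2)/y^2$. Any $x\leq y^2$ is good enough to prove $\theta_3\geq 3/5$ (Remark~\ref{rem:elementary}). To go further, we show that square roots of smooth numbers are equidistributed modulo $y^2$ with a power saving, for many smooth $y$.

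\begin{remark}
Theorem~\ref{thm:intro1} falls short of the conjecture of \cite{EST} in two respects. We do not reach the exponent $2/3$, and we do not compute the gain $\beta_0-3/5$, which is small. Moreover the field $K$ varies with $s$, so the theorem does not improve the exponent $2-\sqrt{2}$ for the unit equation over $\Q$ itself.
\end{remark}

\subsection*{Irreducible forms}

For irreducible forms, which are the classical setting of the Thue--Mahler equation, we multiply the exponent in (L2) by $2n/(n+1)$.

\begin{theorem}
\label{thm:intro2}
For every $n\geq 3$ we have
$$
\theta_n^{\irr}\geq \frac{2}{n+1}.
$$
\end{theorem}

This bound is asymptotic to the expected value $2/n$ as $n$ tends to infinity. For $n=3$ it replaces $1/3$ by $1/2$. On the other hand, Moree and Stewart can prescribe the number field generated by a root of $F$, which our construction does not allow.

\subsection*{Forms of even degree}

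For reducible forms of higher degree, the right comparison is with the method of \cite{KS}. It extends directly to products of $n$ linear forms (Proposition~\ref{prop:split}), and gives $\theta_n\geq\kappa_n$, where $\kappa_n$ is the solution in $(0,1)$ of
\begin{equation}
\label{eq:kappa}
\kappa_n=\frac{2}{n+1-\kappa_n}.
\end{equation}
Products of quadratic forms lead to the following bound.

\begin{theorem}
\label{thm:intro3}
For every even $n\geq 4$ we have
$$
\theta_n\geq \frac{2}{n+\frac{2}{3}}.
$$
\end{theorem}

This is larger than $\kappa_n$ exactly when $\kappa_n<1/3$, that is, when $n\geq 6$.

\subsection*{Structure of the paper}

Section~\ref{section2} fixes the notation for smooth numbers and contains the proofs of Theorem~\ref{thm:intro2} and Theorem~\ref{thm:intro3}, both of which are elementary. Section~\ref{section3} is devoted to Theorem~\ref{thm:smallroots}, which produces many smooth numbers having a small square root modulo the square of another smooth number. Theorem~\ref{thm:intro1} is deduced from it in Section~\ref{section4}.


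\section{Constructing forms of arbitrary degree}
\label{section2}

Throughout the paper $\beta\in(0,1)$ is fixed, and $s$ is an integer tending to infinity. We let $\cP$ be the set of primes in the interval $(s,2s]$, so that $|\cP|\sim s/\log s$, and we put
$$
k:=\lfloor s^{\beta}\rfloor,\qquad T:=s^{k}.
$$
Implied constants and terms $o(1)$ may depend on fixed parameters such as $\beta$ and $n$, but are uniform in everything else. The quantities $e^{O(k)}$, $(\log s)^{O(k)}$ and $s^{O(1)}$ are all $T^{o(1)}$.

For any fixed $c>0$ and large $s$, we have $T^c\geq\exp(s^\beta)$ and $|\cP|\leq s$. To obtain the exponent $\beta$, it is therefore enough to find forms $F$ such that
\begin{equation}
\label{eq:goal}
N(F,\cP)\geq T^{c+o(1)}\qquad\text{for some fixed } c>0.
\end{equation}

\subsection{Smooth numbers}

We only need the following simple facts about products of primes of $\cP$.

\begin{lemma}
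\label{lem:smooth}
Fix $\lambda>0$, let $j=\lambda k+O(1)$ be an integer, and let $\cR\subset\cP$ satisfy $|\cR|\geq|\cP|/4$.
\begin{enumerate}
\item[(1)] A product of $j$ primes of $\cR$ has size $T^{\lambda+o(1)}$. There are at least $T^{\lambda(1-\beta)+o(1)}$ products of $j$ distinct primes of $\cR$.
\end{enumerate}
Let $A$ be the product of $j$ primes drawn independently and uniformly from $\cR$.
\begin{enumerate}
\item[(2)] The probability that $A$ takes a given value is at most $T^{-\lambda(1-\beta)+o(1)}$.
\item[(3)] If $j$ is even, the probability that $A$ lies in a given class of $\Q^\times/(\Q^\times)^2$ is at most $T^{-\lambda(1-\beta)/2+o(1)}$.
\item[(4)] If $j$ is even and $y$ is a product of $k$ distinct primes of $\cP\setminus\cR$, then $A$ is a square modulo $y^2$ with probability at least $2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A product of $j$ primes of $\cR$ lies between $s^j$ and $(2s)^j$. Since $|\cR|/j=s^{1-\beta+o(1)}$, we have
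$$
(|\cR|/j)^j=T^{\lambda(1-\beta)+o(1)}.
$$
Now (1) follows from $\binom{|\cR|}{j}\geq(|\cR|/j)^j$. An integer arises from at most $j!\leq j^j$ sequences of $j$ primes, which gives (2).

Suppose that $j$ is even, and write $A=A'A''$, where $A'$ and $A''$ are independent products of $j/2$ primes. Let $\phi$ be a homomorphism from the subgroup of $\Q^\times$ generated by $\cR$ to a finite abelian group $\Gamma$ killed by $2$, and let $f$ be the law of $\phi(A')$. For $g\in\Gamma$ we have $\Prob(\phi(A)=g)=\sum_{h\in\Gamma}f(h)f(h+g)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:CS}
\Prob(\phi(A)=g)\leq\Prob(\phi(A)=0)\qquad\text{and}\qquad \Prob(\phi(A)=0)\geq 1/|\Gamma|.
\end{equation}
The quotient of $(\Z/y^2\Z)^\times$ by its squares has order $2^k$, so the second inequality gives (4). By the first one, it is enough to prove (3) for the trivial class. If $A$ is a perfect square, then its $j$ prime factors can be matched in equal pairs. There are at most $j^{j/2}$ matchings, and each one occurs with probability $|\cR|^{-j/2}$. This proves (3).
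\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro2}}

We need forms with small coefficients taking a prescribed value at a prescribed point. They are given by the homogeneous version of the expansion of an integer in a base, which is familiar from the number field sieve \cite{BLP}.

\begin{lemma}
\label{lem:digits}
Let $x$ and $y$ be coprime integers with $0<x\leq 2y$ and $x$ odd, and let $A$ be an odd integer. Then there is an irreducible form $F\in\Z[X,Y]$ of degree $n$ with $F(x,y)=A$, whose coefficients are $O(y+|A|/y^n)$.
\end{lemma}

\begin{proof}
Let $m=(A-x^n)/2$. Since $x$ is invertible modulo $y$, we can successively choose $g_0,\dots,g_{n-1}$ in $\{0,\dots,y-1\}$ so that
$$
m\equiv\sum_{i=0}^{l}g_ix^{n-i}y^i \pmod{y^{l+1}}\qquad\text{for } l=0,\dots,n-1.
$$
There is then an integer $g_n$ such that $G=\sum_{i=0}^ng_iX^{n-i}Y^i$ satisfies $G(x,y)=m$, and we have $|g_n|\leq |m|/y^n+n2^ny$.

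If $g_n$ is even, we add $Y^{n-1}(yX-xY)$ to $G$. This does not change $G(x,y)$, and makes the coefficient of $Y^n$ odd. The form $F=X^n+2G$ now satisfies $F(x,y)=A$, and $F(X,1)$ is a polynomial of degree $n$ which is Eisenstein at $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
Fix $\beta<2/(n+1)$. Consider the triples $(x,y,A)$ in which $x$ and $y$ are distinct primes in $(T,2T]$, and $A$ is a product of $(n+1)k$ distinct primes of $\cP$. By Lemma~\ref{lem:smooth}~(1) we have $A=T^{n+1+o(1)}$, and the number of triples is at least
$$
T^{2+(n+1)(1-\beta)+o(1)}.
$$
Lemma~\ref{lem:digits} attaches to each triple an irreducible form $F$ with $F(x,y)=A$, whose coefficients are at most $T^{1+o(1)}$ in absolute value. There are at most $T^{n+1+o(1)}$ such forms, so one of them is attached to at least $T^{2-(n+1)\beta+o(1)}$ triples. For this form the pair $(x,y)$ determines $A$, hence these triples give distinct solutions, and \eqref{eq:goal} holds.
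\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro3}}

We first produce many pairs consisting of a quadratic form and a point at which this form takes a smooth value. The convexity argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} then yields $n/2$ forms which have many such points in common.

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
Write $n=2m$, and fix $\beta<1/(m+\frac13)$. We can then fix a real number $h$ such that
\begin{equation}
\label{eq:choiceh}
\beta/3<h<\min\{1/2,\;1-m\beta\}.
\end{equation}
Put $H=T^h$ and $V=(2s)^k$, so that $H^2\leq V=T^{1+o(1)}$.

For an integer $D\in(H^2,2H^2]$, let $\cP_D$ be the set of $p\in\cP$ such that $-D$ is a non-zero square modulo $p$. As $H^2/s$ tends to infinity, each $p\in\cP$ belongs to $\cP_D$ for a proportion $1/2+o(1)$ of the integers $D$. Hence $|\cP_D|\geq|\cP|/4$ for at least a quarter of them. By Lemma~\ref{lem:smooth}~(1), there are at least $T^{2h+1-\beta+o(1)}$ pairs $(D,A)$ in which $A$ is a product of $k$ distinct primes of $\cP_D$.

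Given such a pair, choose an integer $w$ with $w^2\equiv-D\pmod A$. The form
$$
AX^2+2wXY+\frac{w^2+D}{A}Y^2
$$
is positive definite of discriminant $-4D$, and it is primitive because $\gcd(A,2w)=1$. It is equivalent to a reduced form $G=aX^2+bXY+cY^2$, with $|b|\leq a\leq c$. Thus there are coprime integers $x,y$ such that $G(x,y)=A$. The pair $(G,(x,y))$ determines $(D,A)$.

From $4D=4ac-b^2$ we obtain $H^2<ac<3H^2$, and so $a<2H$. Therefore there is a power of two $L<2H$ such that the number $E$ of our pairs $(G,(x,y))$ with $L\leq a<2L$ satisfies
\begin{equation}
\label{eq:edges}
E\geq T^{2h+1-\beta+o(1)}.
\end{equation}
We regard these $E$ pairs as the edges of a bipartite graph, whose vertices are the $M$ forms and the $P$ points which occur in them.

For each of these forms we have $|b|\leq a<2L$ and $c<3H^2/L$, whence $M=O(LH^2)=O(H^3)$. A reduced form satisfies $G(x,y)\geq\frac12(ax^2+cy^2)$. Since $A\leq V$ and $c>H^2/(2L)$, each of the points satisfies
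$$
|x|\leq\sqrt{2V/L},\qquad |y|\leq 2\sqrt{VL}/H.
$$
Both right-hand sides are at least $1$, so $P=O(V/H)$. To sum up,
\begin{equation}
\label{eq:vertices}
M\leq T^{3h+o(1)},\qquad P\leq T^{1-h+o(1)}.
\end{equation}
In particular $E/P\geq T^{3h-\beta+o(1)}$, which tends to infinity by \eqref{eq:choiceh}.

A point of degree $d$ in the graph is joined to at least $\max\{d-m,0\}^m$ ordered $m$-tuples of distinct forms. This is a convex function of $d$, so its sum over all points is at least $P(E/P-m)^m\geq 2^{-m}E^mP^{1-m}$. By \eqref{eq:edges} and \eqref{eq:vertices}, there are distinct forms $G_1,\dots,G_m$ whose number of common neighbours is at least
$$
\frac{E^m}{2^mP^{m-1}M^m}\geq T^{1-h-m\beta+o(1)}.
$$
The $G_i$ are distinct, primitive and positive definite, hence irreducible and pairwise non-proportional. So $F=G_1\cdots G_m$ has degree $n$ and non-zero discriminant. At a common neighbour, its value is a product of primes of $\cP$. In view of \eqref{eq:choiceh}, this proves \eqref{eq:goal}.
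\end{proof}

\subsection{Products of linear forms}

For comparison, we record what the argument of Konyagin and Soundararajan \cite{KS} gives in degree $n$. The case $n=3$ is their theorem.

\begin{proposition}
\label{prop:split}
For every $n\geq3$ we have $\theta_n\geq\kappa_n$, where $\kappa_n$ is defined by \eqref{eq:kappa}.
\end{proposition}

\begin{proof}
Fix $\beta<\kappa_n$ and $0<\mu<1-\beta$, and split $\cP$ into two sets $\cQ$ and $\cR$ whose sizes differ by at most one. Let $y$ be a product of $\lfloor\mu k\rfloor$ distinct primes of $\cQ$. There are at least $T^{1-\beta+o(1)}$ products of $k$ distinct primes of $\cR$. At most $ny=T^{\mu+o(1)}$ of them lie in a class modulo $y$ containing fewer than $n-1$ such products. Each of the others can be completed to a tuple $(A_1,\dots,A_{n-1})$ of distinct products, all congruent modulo $y$, of which it is the first term.

The integers $c_i=(A_1-A_i)/y$ are distinct, with $c_1=0$ and $|c_i|\leq T^{1-\mu+o(1)}$. The form $Y\prod_i(X-c_iY)$ takes the value $yA_1\cdots A_{n-1}$ at the coprime pair $(A_1,y)$. Letting $y$ vary, we see that one of these forms has at least $T^{c+o(1)}$ solutions, where
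$$
c=(1-\beta)(1+\mu)-(n-2)(1-\mu).
$$
As $\mu$ tends to $1-\beta$, this tends to $\beta^2-(n+1)\beta+2$, which is positive since $\beta<\kappa_n$.
\end{proof}


\section{Finding small square roots of smooth numbers}
\label{section3}

We keep the notation of Section~\ref{section2}, and write $e(t)=\exp(2\pi it)$. The aim of this section is to establish the following statement.

\begin{theorem}
\label{thm:smallroots}
There is an absolute constant $\delta\in(0,1/2]$ with the following property. Fix $0<\beta\leq 2/3$ and $\lambda\geq3$. Then there are at least
$$
T^{(1+\lambda)(1-\beta)-\delta+o(1)}
$$
triples of positive integers $(x,y,A)$ such that:
\begin{enumerate}
\item[(1)] $y$ and $A$ are coprime, and all their prime factors belong to $\cP$;
\item[(2)] $y=T^{1+o(1)}$ and $A=T^{\lambda+o(1)}$;
\item[(3)] $x^2\equiv A\pmod{y^2}$ and $x\leq y^2T^{-\delta}$.
\end{enumerate}
\end{theorem}

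We write $A$ as a product of many independent blocks, so that the exponential sums attached to $x$ become multilinear. A single block takes too few values for Bourgain's estimate to apply. H\"older's inequality allows us to replace its square root by a sum of several square roots, which is much more spread out. This use of H\"older's inequality goes back to Karatsuba's work on short Kloosterman sums \cite{Karatsuba}, and it was combined with multilinear estimates in residue rings by Bourgain and Garaev \cite{BG}.

\subsection{Multilinear exponential sums}

We rely on the following theorem of Bourgain \cite{Bourgain}; see also \cite{BG}. It is important for us that the modulus is arbitrary.

\begin{theorem}[Bourgain]
\label{thm:bourgain}
For every $\gamma>0$ there are an integer $r\geq1$ and constants $\epsilon,\tau_0,C>0$ with the following property. Let $q\geq 2$ be an integer, and let $B_1,\dots,B_r$ be subsets of $\Z/q\Z$ with $|B_i|>q^{\gamma}$. Assume that for every $i$ and every divisor $d>q^\epsilon$ of $q$, each residue class modulo $d$ contains fewer than $d^{-\gamma}|B_i|$ elements of $B_i$. Then, for every integer $\xi$ coprime to $q$,
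$$
\Big|\sum_{z_1\in B_1}\cdots\sum_{z_r\in B_r}e(\xi z_1\cdots z_r/q)\Big|\leq Cq^{-\tau_0}|B_1|\cdots|B_r|.
$$
\end{theorem}

We need a version of it for probability measures.

\begin{corollary}
\label{cor:bourgain}
There are an integer $r\geq1$ and constants $\epsilon,\tau>0$ such that the following holds for all large enough $q$. Let $\nu$ be a probability measure on $\Z/q\Z$ which gives mass at most $d^{-1/7}$ to each residue class modulo $d$, for every divisor $d>q^\epsilon$ of $q$. If $z_1,\dots,z_r$ are independent with law $\nu$, and $\xi$ is coprime to $q$, then
$$
\big|\EE\, e(\xi z_1\cdots z_r/q)\big|\leq q^{-\tau}.
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:bourgain} with $\gamma=1/14$. Decreasing $\epsilon$ if necessary, we assume that $\epsilon<1$, and we put $\eta=\epsilon/14$. For $0<t<1$ let $B_t=\{z\mid\nu(z)>t\}$, so that $\nu=\int_0^1\mathbf{1}_{B_t}\,dt$. Call $t$ good if $t|B_t|\geq q^{-\eta}$.

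If $t$ is good and $d>q^\epsilon$ divides $q$, the number of elements of $B_t$ in a class modulo $d$ is at most
$$
d^{-1/7}/t\leq q^{\eta}d^{-1/7}|B_t|<d^{-1/14}|B_t|.
$$
The case $d=q$ shows that $|B_t|>q^{1/14}$. So $B_t$ satisfies the hypotheses of Theorem~\ref{thm:bourgain}. The remaining values of $t$ contribute to $\nu$ a total mass of at most
$$
\int_0^1\min\{q,\;q^{-\eta}/t\}\,dt\leq q^{-\eta}(1+2\log q).
$$
Decomposing the law of each $z_i$ in this way, we obtain
$$
\big|\EE\, e(\xi z_1\cdots z_r/q)\big|\leq Cq^{-\tau_0}+rq^{-\eta}(1+2\log q),
$$
and any $\tau<\min\{\tau_0,\eta\}$ is suitable.
\end{proof}

\subsection{Sums of square roots}
\label{sec:sums}

From now on $r$, $\epsilon$ and $\tau$ are the absolute constants of Corollary~\ref{cor:bourgain}, and $\beta$ and $\lambda$ are as in Theorem~\ref{thm:smallroots}. We split $\cP$ into two sets $\cQ$ and $\cR$ whose sizes differ by at most one, and let $\cY$ be the set of products of $k$ distinct primes of $\cQ$.

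Choose an even integer $j=\lambda k/r+O(1)$. By a \emph{block} we mean the product of $j$ primes drawn independently and uniformly from $\cR$. For $y\in\cY$, a \emph{$y$-block} is a block conditioned to be a square modulo $y^2$. By Lemma~\ref{lem:smooth}~(4), this conditioning multiplies probabilities by at most $2^k$. For each possible value $B$ of a $y$-block, we fix a square root $\rho_y(B)\in\Z/y^2\Z$ of $B$. Finally, we let $\nu_y$ be the law of
\begin{equation}
\label{eq:signedsum}
\rho_y(B_1)+\dots+\rho_y(B_r)-\rho_y(B_{r+1})-\dots-\rho_y(B_{2r}),
\end{equation}
where $B_1,\dots,B_{2r}$ are independent $y$-blocks.

To show that $\nu_y$ is spread out, we multiply \eqref{eq:signedsum} by its conjugates and average over the modulus. A similar device is used for prime moduli in \cite{KSSZ}.

\begin{lemma}
\label{lem:spread}
If $s$ is large enough, then at least half of the $y\in\cY$ have the following property: for every divisor $d>T^\epsilon$ of $y^2$, the measure $\nu_y$ gives mass at most $d^{-1/7}$ to each residue class modulo $d$.
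\end{lemma}

\begin{proof}
The product of the $4^r$ linear forms $\pm Z_1\pm\dots\pm Z_{2r}$ is even in each variable. It is therefore equal to $\Phi(Z_1^2,\dots,Z_{2r}^2)$ for some polynomial $\Phi$ with integer coefficients. Let $B_1,\dots,B_{2r}$ be independent blocks, without conditioning, and put $R=\Phi(B_1,\dots,B_{2r})$. For $y\in\cY$ and $1\leq w\leq k$, let $\pi_y(w)$ be the probability that at least $w$ prime factors of $y$ divide $R$. We begin by bounding the average of $\pi_y(w)$ over $y$.

Suppose that $R=0$, so that some sum $\pm\sqrt{B_1}\pm\dots\pm\sqrt{B_{2r}}$ vanishes. Square roots of distinct squarefree positive integers are linearly independent over $\Q$, hence each $B_i$ has the same class in $\Q^\times/(\Q^\times)^2$ as another one. So at most $r$ classes occur, and at least $r$ of the $B_i$ repeat the class of an earlier block. Since $\lambda(1-\beta)\geq1$, Lemma~\ref{lem:smooth}~(3) shows that a block lies in a given class with probability at most $T^{-1/(2r)+o(1)}$. Consequently
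\begin{equation}
\label{eq:Rzero}
\Prob(R=0)\leq T^{-1/2+o(1)}\leq s^{-3k/10}.
\end{equation}

Now fix values of the blocks for which $R\neq0$. As $|R|\leq\big(2r(2s)^{j/2}\big)^{4^r}$, the integer $R$ has at most $c_1k$ prime factors in $\cQ$, where $c_1$ depends only on $r$ and $\lambda$. The proportion of the $y\in\cY$ divisible by at least $w$ of these primes is at most
$$
\binom{k}{w}\Big(\frac{c_1k}{|\cQ|}\Big)^w\leq 2^ks^{-3w/10},
$$
because $c_1k/|\cQ|=s^{\beta-1+o(1)}$ and $\beta\leq2/3$. Together with \eqref{eq:Rzero}, this shows that the average of $\pi_y(w)$ is at most $2^{k+1}s^{-3w/10}$. We apply Markov's inequality to $\sum_{w=1}^k s^{3w/10}\pi_y(w)$, and find that at least half of the $y\in\cY$ satisfy
\begin{equation}
\label{eq:goody}
\pi_y(w)\leq k2^{k+2}s^{-3w/10}\qquad\text{for all } 1\leq w\leq k.
\end{equation}

Take such a $y$. Let $d>T^\epsilon$ be a divisor of $y^2$, and let $w$ be its number of distinct prime factors. Then $d\leq(2s)^{2w}$, so that $s^{-3w/10}\leq2^kd^{-3/20}$. The sum \eqref{eq:signedsum} is the difference of two independent variables with the same law. By the Cauchy--Schwarz inequality, no class modulo $d$ has larger mass under $\nu_y$ than the zero class. If \eqref{eq:signedsum} vanishes modulo $d$, then each of the $w$ primes dividing $d$ divides $\Phi(B_1,\dots,B_{2r})$. Taking into account the conditioning of the $2r$ blocks, and using \eqref{eq:goody}, we conclude that every class modulo $d$ has mass at most
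$$
2^{2rk}\pi_y(w)\leq T^{o(1)}d^{-3/20}.
$$
Since $3/20>1/7$ and $d>T^\epsilon$, this is at most $d^{-1/7}$ when $s$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smallroots}}

\begin{proof}[Proof of Theorem~\ref{thm:smallroots}]
We prove the theorem with
$$
\delta:=\frac12\min\Big\{1,\frac{\tau}{(2r)^r}\Big\},
$$
which depends neither on $\beta$ nor on $\lambda$. Fix $y\in\cY$ with the property stated in Lemma~\ref{lem:spread}. Let $A_1,\dots,A_r$ be independent $y$-blocks, and put $A=A_1\cdots A_r$ and $\rho_i=\rho_y(A_i)$. Let $x$ be the least positive residue of $\rho_1\cdots\rho_r$ modulo $y^2$. Conditions (1) and (2) hold, and $x^2\equiv A\pmod{y^2}$. We have to show that $x$ is often small.

Let $h$ be an integer with $1\leq h\leq T$, and let $z_1,\dots,z_r$ have law $\nu_y$, these variables being independent of each other and of the $\rho_i$. If $W$ is a random element of $\Z/y^2\Z$ independent of $\rho_i$ and $z_i$, then H\"older's inequality gives
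$$
\big|\EE\, e(hW\rho_i/y^2)\big|^{2r}\leq\EE_W\big|\EE_{\rho_i}\,e(hW\rho_i/y^2)\big|^{2r}=\EE\, e(hWz_i/y^2).
$$
We apply this for $i=1,\dots,r$ in turn, with $W=z_1\cdots z_{i-1}\rho_{i+1}\cdots\rho_r$, and obtain
\begin{equation}
\label{eq:holder}
\big|\EE\, e(hx/y^2)\big|^{(2r)^r}\leq\big|\EE\, e(hz_1\cdots z_r/y^2)\big|.
\end{equation}

Write $h/y^2=\xi/q$ in lowest terms. Then $q$ divides $y^2$, and $q\geq y^2/h\geq T$ because $y>T$. A divisor $d>q^\epsilon$ of $q$ is thus a divisor of $y^2$ larger than $T^\epsilon$. By the choice of $y$, the image of $\nu_y$ in $\Z/q\Z$ satisfies the hypothesis of Corollary~\ref{cor:bourgain}. Hence the right-hand side of \eqref{eq:holder} is at most $T^{-\tau}$, and
$$
\big|\EE\, e(hx/y^2)\big|\leq T^{-2\delta}\qquad\text{for } 1\leq h\leq T.
$$
The Erd\H{o}s--Tur\'an inequality \cite[Chapter~1]{Montgomery} now yields
$$
\big|\Prob(x\leq y^2T^{-\delta})-T^{-\delta}\big|\ll\frac1T+\sum_{h=1}^{T}\frac{|\EE\, e(hx/y^2)|}{h}\ll T^{-2\delta}\log T.
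$$
So $x\leq y^2T^{-\delta}$ with probability at least $T^{-\delta}/2$, when $s$ is large.

Before conditioning, $A$ is a product of $rj=\lambda k+O(1)$ independent primes of $\cR$. By Lemma~\ref{lem:smooth}~(2), after conditioning it takes any given value with probability at most
$$
2^{rk}T^{-\lambda(1-\beta)+o(1)}=T^{-\lambda(1-\beta)+o(1)}.
$$
Therefore at least $T^{\lambda(1-\beta)-\delta+o(1)}$ distinct values of $A$ occur together with some $x\leq y^2T^{-\delta}$. Finally, Lemma~\ref{lem:spread} and Lemma~\ref{lem:smooth}~(1) provide at least $T^{1-\beta+o(1)}$ choices for $y$, and the theorem follows.
\end{proof}


\section{Applications to cubic forms and unit equations}
\label{section4}

It remains to sort the triples of Theorem~\ref{thm:smallroots} according to the twist on which they lie.

\begin{proof}[Proof of Theorem~\ref{thm:intro1} (1)]
Let $\delta$ be the constant of Theorem~\ref{thm:smallroots}. Since $0<\delta\leq1/2$, we can fix $\beta=\beta_0$ such that
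$$
\frac35<\beta<\frac{3-\delta}{5-2\delta}<\frac23.
$$
We then fix $\lambda>4-2\delta$ such that $(1+\lambda)\beta<3-\delta$. Note that $\lambda\geq3$.

Let $(x,y,A)$ be one of the triples given by Theorem~\ref{thm:smallroots}. We have $x^2\leq T^{4-2\delta+o(1)}$ and $A=T^{\lambda+o(1)}$, so $x^2<A$ for large $s$. Hence
$$
D:=\frac{A-x^2}{y^2}
$$
is an integer with $1\leq D\leq T^{\lambda-2+o(1)}$. Some value of $D$ is therefore shared by at least
$$
T^{(1+\lambda)(1-\beta)-\delta-(\lambda-2)+o(1)}=T^{3-\delta-(1+\lambda)\beta+o(1)}
$$
triples. We fix this value. The pair $(x,y)$ determines $A=x^2+Dy^2$, so these triples give distinct pairs. Each pair is coprime, because $y$ and $A$ are. The form $F=Y(X^2+DY^2)$ has non-zero discriminant, and $F(x,y)=yA$ is a product of primes of $\cP$. The exponent $3-\delta-(1+\lambda)\beta$ is positive, so \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro1} (2)]
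We keep the integer $D$ and the pairs $(x,y)$ just constructed. Let $K=\Q(\sqrt{-D})$, and let $\Sigma$ consist of the infinite place of $K$, the places above $\cP$, and the places dividing $2D$. The integer $2D$ has $O(\log T)=O(s^{\beta}\log s)$ prime factors, hence
$$
|\Sigma|\leq 2|\cP|+O(s^\beta\log s)\leq s
$$
for large $s$. To each pair $(x,y)$ we attach
$$
u=\frac{y\sqrt{-D}+x}{2y\sqrt{-D}},\qquad v=\frac{y\sqrt{-D}-x}{2y\sqrt{-D}},
$$
so that $u+v=1$. The numerators are algebraic integers of norm $A$, and the denominator is an algebraic integer of norm $4Dy^2$. Thus $u$ and $v$ are $\Sigma$-units. Since $u$ determines $x/y$, and $x$ and $y$ are positive and coprime, distinct pairs give distinct solutions.
\end{proof}

\begin{remark}
\label{rem:elementary}
With $\delta=0$, the conclusion of Theorem~\ref{thm:smallroots} follows from Lemma~\ref{lem:smooth} alone, because every square modulo $y^2$ has a square root in $[1,y^2]$. The proofs above, run with $\delta=0$, therefore give both parts of Theorem~\ref{thm:intro1} for every exponent smaller than $3/5$ without using Theorem~\ref{thm:bourgain}. This is already enough to pass $2-\sqrt2$.
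\end{remark}

\begin{remark}
The exponent $(3-\delta)/(5-2\delta)$ takes the expected value $2/3$ at $\delta=1$, which corresponds to $\lambda=3$. In that limit, each modulus $y^2$ comes with only $T^{1+o(1)}$ values of $A$, and one would have to find a square root in an interval of relative length $1/T$. Even square-root cancellation in the exponential sums of Section~\ref{section3} would not give this.
\end{remark}


\end{document}
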